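# Moosa's Moishezon criterion is equivalent to the canonical base property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moosa proved that, under the canonical base property (CBP), a type of rank at least two that is almost internal to a nonmodular minimal type and has a diagonal section is Moishezon. We extend this to a necessary and sufficient criterion for all almost internal types. We also prove the converse: Moosa's conclusion implies the CBP, and so does the existence of coreductions. In rank one, and under a condition on the binding group, the criterion holds without the CBP. Finally, we construct a theory of finite Morley rank in which the CBP holds for all almost internal types but the criterion fails in rank two. This answers a question of Loesch.

## 1. Introduction

Let $T$ be a complete superstable theory with monster model $\mathbb M=\mathbb M^{\rm eq}$. Let $\mathbf P$ be the family of nonmodular (that is, not locally modular) minimal types. We write $\downarrow$ for forking independence, and $\mathrm{Cb}$ for the algebraic closure of the canonical base. For a small set $A$, put
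$$\ell(A)=\{x\in\mathbb M:\ \mathrm{stp}(x/A)\text{ is almost }\mathbf P\text{-internal}\}.$$
A set has *finite rank over* $E$ if it lies in $\mathrm{acl}(Ex)$ for a finite tuple $x$ with $U(x/E)<\omega$. The theory has the *CBP* if $\mathrm{Cb}(a/B)\subseteq\ell(Ea)$ whenever $a$ has finite rank over $E$ and $B\supseteq E$.

Let $E$ be algebraically closed. Call a stationary type $p\in S(B)$ *$E$-finite* if $B\supseteq E$ and the realisations of $p$ have finite rank over $E$. Following Moosa [Mo], $p$ is *Moishezon over $E$* if, for every $D\supseteq E$,
$$B\subseteq \ell(D)\ \Longrightarrow\ p(\mathbb M)\subseteq\ell(D).$$
Put $B_p=\mathrm{acl}(E\,\mathrm{Cb}(p))$, and let $p_0\in S(B_p)$ be the type parallel to $p$. A *section* of $p$ is a realisation $s$ of $p_0$. It is *diagonal* if $s\in\mathrm{acl}(B)$, and *Moishezon* if $\mathrm{stp}(s/B)$ is Moishezon over $E$.

Diagonal sections are Moishezon. Moishezon sections are a generic analogue of the relatively Moishezon subspaces in Campana's first algebraicity criterion [Mo, Theorem 3.1].

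### Previous results

The main theorem of [Mo] is the following.

> **Theorem** ([Mo, Theorem 3.7]). Let $T$ have finite $U$-rank and the CBP. A stationary type of $U$-rank at least two that is almost internal to a single member of $\mathbf P$ and has a diagonal section is Moishezon over $\emptyset$.

Chatzidakis [Ch] proved that the CBP implies conditions (4) and (5) below. Juhlin [Ju] reformulated the CBP in terms of Buechler's levels. Hrushovski, Palacín and Pillay [HPP] showed that the CBP can fail, and further counterexamples appear in [Lo2, BJ]. Other sufficient conditions for being Moishezon are known for differential jet spaces [CHM] and for uniformly internal fibrations [JJP].

Loesch [Lo1] studied two weakenings of the CBP. *Preservation of internality on quotients* is condition (5) below. *Preservation of internality on intersections* is its special case in Theorem C(i). He showed that both fail in the example of [HPP], and asked whether they are equivalent [Lo1, Question 1].

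### Results

**Theorem A.** *The following are equivalent.*

1. *$T$ has the CBP.*
2. *For every $E$, every $E$-finite almost $\mathbf P$-internal type with a Moishezon section is Moishezon over $E$.*
3. *For every $E$, every $E$-finite type of rank at least two that is almost internal to a single member of $\mathbf P$ and has a diagonal section is Moishezon over $E$.*
4. *Coreductions exist: if $U(a/E)<\omega$, there is a least algebraically closed $B$ with $E\subseteq B\subseteq\mathrm{acl}(Ea)$ and $a\in\ell(B)$.*
5. *$\ell(A)\cap\ell(B)=\ell(A\cap B)$ whenever $A,B$ are algebraically closed and $A$ has finite rank over $A\cap B$.*
6. *$\ell(A)\downarrow_{\ell(A\cap B)}\ell(B)$ for all such $A,B$.*

The hypotheses in (2) are also necessary, since a Moishezon type is almost $\mathbf P$-internal and each of its realisations is a Moishezon section. When $T$ has finite rank, (3) follows from its case $E=\mathrm{acl}(\emptyset)$, which is exactly Moosa's conclusion.

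The implication (1)⇒(2) removes Moosa's restrictions on the rank, on the number of minimal types, and on the section. It is a short deduction from Chatzidakis's work. The main new content of Theorem A is that **each of (2)–(5) implies the CBP**.

In particular, preservation of internality on quotients is not weaker than the CBP. By [KP, Theorem 4.3], in a finite rank theory it therefore implies that $G/Z(G)$ is almost $\mathbf P$-internal for every connected type-definable group $G$. For the family $\mathbf P$, this answers the question at the end of [Lo2, §2].

The next theorem does not assume the CBP.

**Theorem B.** *Let $p$ be an $E$-finite almost $\mathbf P$-internal type with a Moishezon section. Then $p$ is Moishezon over $E$ in each of the following cases.*

*(a) $U(p)=1$.*

*(b) The type $p_0$ is internal to a family $Q$ of partial types over $E$ whose realisations lie in $\ell(E)$, and no infinite type-definable subnormal subgroup of the binding group $G=\mathrm{Aut}(p_0/Q,B_p)$ fixes a realisation of $p_0$.*

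Here subnormality is witnessed by a finite chain of type-definable subgroups. The condition on $G$ holds if $G$ acts with finite stabilisers. It also holds if $G$ has only boundedly many connected type-definable subnormal subgroups, as a reductive group over a pure algebraically closed field does. Indeed, each such subgroup is then $B_p$-invariant, so if it fixes one realisation of $p_0$ it fixes them all.

**Theorem C.** *There is a theory of finite Morley rank with the following properties.*

*(i) If $B$ is algebraically closed and $x$ is a tuple from $\ell(B)$, then $x$ lies in $\ell(\mathrm{acl}(x)\cap B)$. Consequently, $\mathrm{Cb}(p)\subseteq\ell(a)$ for every stationary almost $\mathbf P$-internal type $p$ and every $a\models p$.*

*(ii) Some type of rank two is almost internal to a single member of $\mathbf P$ and has a diagonal section, but is not Moishezon over $\emptyset$.*

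So Theorem B(a) does not extend to rank two, and in Moosa's theorem it is not enough to assume the CBP for almost internal types. By Theorem A this theory fails (5). Hence **Loesch's Question 1 has a negative answer**.

## 2. Preliminaries

Independence involving the large sets $\ell(A)$ is computed in a larger monster model, so the usual forking calculus applies. We use the following standard facts; see [Pi], [Ch, §1] and [PW, §2].

**(F1)** The set $\ell(A)=\ell(\mathrm{acl}\,A)$ contains $A$, is algebraically closed, is $A$-invariant, and increases with $A$. Its finite tuples have finite rank over $A$. If $E\subseteq A$, $x\in\ell(A)$ and $x\downarrow_EA$, then $x\in\ell(E)$.

**(F2)** $\mathrm{Cb}(x/B)$ is algebraic over any infinite Morley sequence in $\mathrm{stp}(x/B)$. If $E\subseteq B$ and $x$ has finite rank over $E$, then so does $\mathrm{Cb}(x/B)$.

**(F3)** A finite tuple from $\ell(B)$ is interalgebraic over $B$ with a tuple $(a_1,\dots,a_k)$ such that each $\mathrm{stp}(a_j/B)$ is almost internal to a single member of $\mathbf P$.

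**(F4)** Let $E\subseteq D$ be algebraically closed, with $D$ of finite rank over $E$. There is a chain $E=D_0\subseteq\dots\subseteq D_n=D$ of algebraically closed sets such that each $\mathrm{tp}(D_{i+1}/D_i)$ is almost internal to a minimal type. If that type is nonmodular, then $D_{i+1}\subseteq\ell(D_i)$. Otherwise it is orthogonal to $\mathbf P$, and $D_{i+1}\downarrow_F\ell(F)$ for every $F\supseteq D_i$.

We also use two theorems of Chatzidakis. The first does not assume the CBP.

**Fact 2.1** ([Ch, Proposition 1.16 and Theorem 1.18, arXiv numbering]; see also [PW]). Let $A,B$ be algebraically closed, with $A$ of finite rank over $E=A\cap B$. Then $\mathrm{Cb}(B/A)$ is $\mathbf P$-analysable over $E$. That is, there are algebraically closed sets $E=F_0\subseteq\dots\subseteq F_m=\mathrm{Cb}(B/A)$ with $F_{j+1}\subseteq\ell(F_j)$.

**Fact 2.2** ([Ch, §2]; also stated in [Mo, §4]). The CBP implies condition (4) of Theorem A.

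## 3. From intersections to independence

Nothing in this section assumes the CBP. The first lemma is due to Palacín and Wagner [PW, §3]; we include its proof.

**Lemma 3.1.** *Let $X$ be algebraically closed, with $E\subseteq X\cap B$ and $X\downarrow_EB$. Then*
$$X\downarrow_{X\cap\ell(E)}\ell(B).$$
*In particular, $X\downarrow_{X\cap\ell(E)}\ell(E)$ for every algebraically closed $X\supseteq E$. Also, for any set $Z$, possibly large, $Z\downarrow_EB$ implies $Z\downarrow_{\ell(E)}\ell(B)$.*

*Proof.* Let $y$ be a small tuple from $\ell(B)$ containing $B$, and put $c=\mathrm{Cb}(y/X)\subseteq X$. Take a Morley sequence $(y_i)_{i<\omega}$ in $\mathrm{tp}(y/X)$. Let $B_i\subseteq y_i$ correspond to $B$, and put $\bar B=\bigcup_iB_i$.

The $B_i$ are independent over $X$, and each is independent from $X$ over $E$. Hence $\bar B\downarrow_EX$. By (F2), $c\subseteq\ell(\bar B)$, so $c\subseteq\ell(E)$ by (F1). This proves the first assertion.

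The second assertion is the case $B=E$. For the third, apply the first to $X=\mathrm{acl}(Ez)$ for finite tuples $z$ from $Z$. ∎

**Lemma 3.2.** *If $A\subseteq\ell(B)$, then $\ell(A)\downarrow_{\ell(A)\cap\ell(B)}\ell(B)$.*

*Proof.* Let $x$ be a finite tuple from $\ell(A)$. Choose a small $Y$ with $A\subseteq Y\subseteq\ell(B)$ and $x\downarrow_Y\ell(B)$. Then $\mathrm{Cb}(x/Y)\subseteq\mathrm{acl}(Y)\subseteq\ell(B)$. By (F2), this canonical base is algebraic over $A$-conjugates of $x$, so it also lies in $\ell(A)$. ∎

The next proposition is the key to the converse implications.

**Proposition 3.3.** *Let $A,B$ be algebraically closed, with $A$ of finite rank over $E=A\cap B$. Put*
$$C=\ell(E),\qquad A_1=A\cap C,\qquad B_1=B\cap C.$$
*If $\ell(A_1)\cap\ell(B_1)=C$, then $\ell(A)\downarrow_C\ell(B)$.*

*Proof.* We first record a rule. For algebraically closed $Y\supseteq E$, with $Y_1=Y\cap C$, and for any $Z$,
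$$Z\downarrow_CY\ \text{ and }\ Z\downarrow_C\ell(Y_1)\quad\Longrightarrow\quad Z\downarrow_C\ell(Y).\tag{$*$}$$
Indeed, $Y\downarrow_{Y_1}C$ by Lemma 3.1, so $Z\downarrow_{Y_1}Y$ by transitivity. Lemma 3.1 then gives $Z\downarrow_{\ell(Y_1)}\ell(Y)$. Transitivity along $C\subseteq\ell(Y_1)\subseteq\ell(Y)$ proves $(*)$.

*Step 1: $\ell(A_1)\downarrow_C\ell(B)$.* Since $A_1\subseteq C\subseteq\ell(B_1)$, Lemma 3.2 and the hypothesis give
$$\ell(A_1)\downarrow_C\ell(B_1).\tag{$**$}$$
Put $B_2=B\cap\ell(B_1)$. By Lemma 3.1, $B\downarrow_{B_1}A_1B_1$. Applying that lemma again, over $B_1$, gives $B\downarrow_{B_2}\ell(A_1B_1)$. Hence $B\downarrow_{B_2C}\ell(A_1)$.

By $(**)$ we also have $B_2\downarrow_C\ell(A_1)$, so $B\downarrow_C\ell(A_1)$. Now apply $(*)$ with $Y=B$ and $Z=\ell(A_1)$, using $(**)$.

*Step 2: the levels of $A$.* Define $A_{i+1}=A\cap\ell(A_i)$ for $i\geq1$. These sets are algebraically closed and increasing, and $A_i\cap C=A_1$.

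We claim that $A_i\downarrow_C\ell(B)$ for all $i$. For $i=1$ this is trivial. If it holds for $i$, then Step 1 and $(*)$, with $Y=A_i$ and $Z=\ell(B)$, give $\ell(A_i)\downarrow_C\ell(B)$. So it holds for $i+1$.

*Step 3: conclusion.* By finite rank, $A_{n+1}=A_n$ for some $n$, and the chain is constant from then on. The sets $F_j$ of Fact 2.1 satisfy $F_j\subseteq A_j$ for $j\geq1$, by induction. Thus $\mathrm{Cb}(B/A)\subseteq A_n$, that is, $A\downarrow_{A_n}B$.

Since $A\cap\ell(A_n)=A_n$, Lemma 3.1 gives $A\downarrow_{A_n}\ell(A_nB)$. Hence $A\downarrow_{A_nC}\ell(B)$, and Step 2 yields $A\downarrow_C\ell(B)$. Finally, apply $(*)$ with $Y=A$ and $Z=\ell(B)$, using Step 1. ∎

## 4. Proof of Theorem A

We use an auxiliary condition.

**(0)** If $A,B$ are algebraically closed, $E=A\cap B$ and $A,B\subseteq\ell(E)$, then $\ell(A)\cap\ell(B)=\ell(E)$.

It suffices to check (0) when $A$ and $B$ have finite rank over $E$. Indeed, if $a\in\ell(A)$, superstability gives a finite $a_0\subseteq A$ with $a\downarrow_{Ea_0}A$. Then $a\in\ell(Ea_0)$ by (F1), and $a_0$ has finite rank over $E$. The same applies to $B$.

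We prove
$$(1)\Rightarrow(4)\Rightarrow(0)\Rightarrow(6)\Rightarrow(1)\qquad\text{and}\qquad(6)\Rightarrow(5)\Rightarrow(2)\Rightarrow(3)\Rightarrow(0).$$
The implication (1)⇒(4) is Fact 2.2, and (0)⇒(6) is Proposition 3.3. The implications (6)⇒(5) and (2)⇒(3) are immediate.

**(4)⇒(0).** Let $A,B,E$ be as in (0), with $A,B$ of finite rank over $E$. Let $a\in\ell(A)\cap\ell(B)$, and choose a finite tuple $x$ with $\mathrm{acl}(Ex)=\mathrm{acl}(aAB)$. Since $AB\subseteq\ell(E)$, we have $x\in\ell(A)\cap\ell(B)$. The coreduction of $x$ over $E$ therefore lies in $A\cap B=E$. Thus $x$, and hence $a$, lies in $\ell(E)$.

**(6)⇒(1).** Let $a$ have finite rank over $E$, and let $B\supseteq E$ be algebraically closed. Put $A=\mathrm{acl}(Ea)$ and $F=A\cap B$. By (6), $B\downarrow_{\ell(F)}A$. By Lemma 3.1, $B\downarrow_{B\cap\ell(F)}\ell(F)$. Hence $A\downarrow_{B\cap\ell(F)}B$, and
$$\mathrm{Cb}(a/B)\subseteq\ell(F)\subseteq\ell(Ea).$$

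**(5)⇒(2).** Let $s$ be a Moishezon section of $p\in S(B)$. Suppose $B\subseteq\ell(D)$, where $D\supseteq E$ is algebraically closed. Then $s\in\ell(D)$. Also $s\in\ell(B_p)$, because $p_0$ is almost $\mathbf P$-internal.

By (F2), $B_p$ has finite rank over $E$, so (5) gives $s\in\ell(B_p\cap D)$. This set is $B_p$-invariant and contained in $\ell(D)$. Therefore $p(\mathbb M)\subseteq p_0(\mathbb M)\subseteq\ell(D)$.

**(3)⇒(0).** Let $A,B,E$ be as in (0), with $A,B$ of finite rank over $E$. Put $I=\ell(A)\cap\ell(B)$. This set is algebraically closed and $AB$-invariant, and it contains $\ell(E)\supseteq AB$.

*Claim. If $a$ is a finite tuple from $I$, $a'\equiv_Ba$ and $a'\downarrow_BA$, then $a'\in I$. The same holds with $A$ and $B$ interchanged.*

Clearly $a'\in\ell(B)$. The components of $a$ over $B$ given by (F3) lie in $I$, and it suffices to treat each one. So assume that $\mathrm{tp}(a/B)$ is almost internal to a single member of $\mathbf P$. There are three cases.

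- If $a\downarrow_BA$, then $a'\equiv_{AB}a$ by stationarity, so $a'\in I$.
- If $a$ forks with $A$ over $B$ and $U(a/B)=1$, then $a\in\mathrm{acl}(AB)\subseteq\ell(E)$. Hence $a'\in\ell(E)\subseteq I$.
- If $U(a/B)\geq2$, let $q$ be the nonforking extension of $\mathrm{tp}(a/B)$ to $Ba$. It is $E$-finite and has the diagonal section $a$, so it is Moishezon over $E$ by (3). Since $Ba\subseteq\ell(A)$, all realisations of $q$ lie in $\ell(A)$. One of them is independent from $A$ over $B$, and is therefore conjugate to $a'$ over $AB$. Hence $a'\in I$.

This proves the claim.

We finish with a rank argument adapted from [Mo, Proposition 4.2]. Given $a\in I$, choose $a^*\in I$ realising $\mathrm{tp}(a/E)$ with $U(a^*/AB)$ maximal. By the claim, the nonforking extension of $\mathrm{tp}(a^*/B)$ to $AB$ is realised in $I$. Maximality gives $U(a^*/B)\leq U(a^*/AB)$, so $a^*\downarrow_BA$. Symmetrically, $a^*\downarrow_AB$.

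Thus $\mathrm{Cb}(a^*/AB)\subseteq A\cap B=E$. By (F1), $a^*\in\ell(E)$, and so $a\in\ell(E)$. ∎

## 5. Proof of Theorem B

Let $s$ be a Moishezon section of $p\in S(B)$, and put $X=p_0(\mathbb M)\subseteq\ell(B_p)$. Suppose $D\supseteq E$ and $B\subseteq\ell(D)$. Then
$$sB_p\subseteq\ell(D).$$
From this inclusion alone we deduce that $X\subseteq\ell(D)$.

By (F1) and (F2), we may replace $D$ by $\mathrm{acl}(E\,\mathrm{Cb}(sB_p/D))$. So assume $D$ is algebraically closed and of finite rank over $E$. Take $D_0,\dots,D_n$ as in (F4), and put
$$Z_i=\mathrm{acl}(B_p\cup\ell(D_i)).$$
The set $Z_i$ is $B_pD_i$-invariant, and $Z_0\subseteq\dots\subseteq Z_n=\ell(D)$. By (F4), for each $i<n$,
$$D_{i+1}\subseteq Z_i\qquad\text{or}\qquad X\downarrow_{B_pD_i}D_{i+1}.\tag{$\dagger$}$$

**(a)** Let $i$ be maximal with $s\notin\mathrm{acl}(B_pD_i)$. Such an $i$ exists because $p_0$ is nonalgebraic. We claim that $s\in Z_i$.

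For $i=n$ this is given. For $i<n$, the element $s$ lies in $\mathrm{acl}(B_pD_{i+1})$, so it forks with $D_{i+1}$ over $B_pD_i$. By $(\dagger)$, $D_{i+1}\subseteq Z_i$, and so $s\in Z_i$.

Since $p_0$ is minimal, each element of $X$ is either algebraic over $B_pD_i$ or conjugate to $s$ over $B_pD_i$. Therefore $X\subseteq Z_i\subseteq\ell(D)$.

**(b)** Identify $Q$ with its set of realisations, so that $Q\subseteq Z_0$. The binding group theorem [Pi, Chapter 7, §4] gives the following.

- The group $G$ of permutations of $X$ that are elementary over $B_pQ$ is type-definable, with a relatively definable action.
- There is a finite tuple $f$ from $X$ with $X\subseteq\mathrm{dcl}(B_pfQ)$.
- The $G$-orbit of $f$ is the set of realisations of $\mathrm{tp}(f/B_pQ)$.

Let $G_i$ be the subgroup of those $g\in G$ that are elementary over $Z_i$. Equivalently, $gf\equiv_{Z_i}f$.

*Each $G_i$ is type-definable.* Choose a small algebraically closed $N_i$ with $B_pD_i\subseteq N_i\subseteq Z_i$ and $f\downarrow_{N_i}Z_i$. If $f'\equiv_{N_i}f$, then $f'\downarrow_{N_i}Z_i$ by invariance of $Z_i$. By stationarity,
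$$f'\equiv_{N_i}f\iff f'\equiv_{Z_i}f.\tag{$\ddagger$}$$
So $G_i$ is defined in $G$ by the condition $gf\equiv_{N_i}f$.

*The group $G_{i+1}$ is normal in $G_i$.* Every $g\in G_i$ preserves the types over $B_pD_{i+1}$ of tuples from $X$. This is clear in the first case of $(\dagger)$. In the second case it follows from stationarity over $\mathrm{acl}(B_pD_i)\subseteq Z_i$.

Since $Z_{i+1}$ is $B_pD_{i+1}$-invariant, whether $x\equiv_{Z_{i+1}}y$ holds depends only on $\mathrm{tp}(xy/B_pD_{i+1})$. Let $h\in G_{i+1}$. For every tuple $x$ from $X$ we have $x\equiv_{Z_{i+1}}hx$, and hence $gx\equiv_{Z_{i+1}}ghx$. Thus $ghg^{-1}\in G_{i+1}$.

The same argument shows that $G_0$ is normal in $G$, because $Z_0$ is $B_p$-invariant.

So $G_n$ is a type-definable subnormal subgroup of $G$. It fixes $s$, since $s\in Z_n$. By hypothesis, $G_n$ is finite. By $(\ddagger)$, the realisations of $\mathrm{tp}(f/N_n)$ form the $G_n$-orbit of $f$. Hence $f\in\mathrm{acl}(N_n)\subseteq\ell(D)$, and
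$$X\subseteq\mathrm{dcl}(B_pfQ)\subseteq\ell(D).\qquad∎$$

## 6. Proof of Theorem C

As in [HPP, Lo1], we cover a field by additive torsors. The new ingredient is that the torsors are glued along a sparse definable graph.

### 6.1. A sparse graph

We use Hrushovski's fusion theorem [Hr], in the form given in [BMZ], for two copies of $\mathrm{ACF}_0$.

**Fact 6.1.** There is a strongly minimal theory whose models carry two algebraically closed field structures $K_1,K_2$ of characteristic zero on their universe, such that
$$|W|\leq\mathrm{trdeg}_{K_1}(W)+\mathrm{trdeg}_{K_2}(W)$$
for every finite subset $W$.

Let $M_0$ be a large saturated model of this theory, and write $K$ for its universe with the field structure $K_1$. By the matroid partition theorem [EF], the inequality implies that every finite $W\subseteq K$ is a union $W_1\cup W_2$ with $W_i$ algebraically independent in $K_i$.

Put $H=\mathrm{SL}_2(K_1)\times\mathrm{SL}_2(K_2)$ and
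$$u(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad l(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.$$
Let $\gamma(w)\in H$ have as its $i$-th coordinate the matrix $u(w)l(w)$, computed in $K_i$. The map $\gamma$ is injective.

Define a bipartite graph on $Y=H\times\{0,1\}$ by joining $(g,0)$ to $(\gamma(w)g,1)$ with an edge *labelled* $w$, for all $g\in H$ and $w\in K$. Each vertex lies on exactly one edge with each label.

**Lemma 6.2.** *A finite subgraph with $n\geq1$ vertices has fewer than $2n$ edges. In particular, three distinct vertices have only finitely many common neighbours.*

*Proof.* Write the set of labels of the subgraph as $W_1\cup W_2$, as above. It suffices to show that the edges with labels in $W_i$ form a forest.

A cycle would have labels $w_1,\dots,w_{2m}\in W_i$, with consecutive labels distinct, such that
$$\gamma(w_{2m})^{-1}\gamma(w_{2m-1})\cdots\gamma(w_2)^{-1}\gamma(w_1)=1.$$
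In $\mathrm{SL}_2(K_i)$ this reads
$$l(-w_{2m})\,u(w_{2m-1}-w_{2m})\,l(w_{2m-1}-w_{2m-2})\cdots u(w_1-w_2)\,l(w_1)=1.$$
Since $W_i$ is algebraically independent in $K_i$, we may specialise its elements to distinct positive even integers. We obtain a nonempty reduced word in $u(2)$ and $l(2)$ that equals $1$. This is impossible, because these two matrices freely generate a free group (Sanov's theorem).

Finally, if three vertices have $m$ common neighbours, then $3m<2(m+3)$, so $m<6$. ∎

### 6.2. The cover

Put $\lambda(w)=(1,w,\dots,w^6)\in K^7$. Any seven distinct such vectors are linearly independent.

Let $M$ consist of $M_0$, the interpretable set $Y$, and a new sort $S=Y\times K^7$. The sort $S$ carries only the following structure:

- the projection $S\to Y$;
- the action of $K^7$ by translation on each fibre;
- the function $((y,\xi),(y',\xi'))\mapsto\lambda(w)\cdot(\xi-\xi')\in K$, defined when $y,y'$ are joined by an edge labelled $w$.

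The structure $M$ is interpretable in $M_0$, so it is saturated and of finite Morley rank. The structure it induces on $K$ is that of $M_0$. We take $\mathbb M=M^{\rm eq}$.

Since $M$ is analysable in $K$, every minimal type is nonorthogonal to the generic type of $K$, which is nonmodular. Thus almost $\mathbf P$-internality is the same as almost $K$-internality.

An automorphism of $M$ fixing $K$ pointwise translates the fibre over each $y$ by a vector $\phi(y)$. Hence $\mathrm{Aut}(M/K)$ is the $K$-vector space
$$\Phi=\{\phi:Y\to K^7:\ \lambda(w)\cdot\phi(y)=\lambda(w)\cdot\phi(y')\text{ for every edge }yy'\text{ labelled }w\}.$$

A *vertex chain* is a finite formal sum $\sum_y\xi_y[y]$ with $\xi_y\in K^7$. An *edge chain* is a finite $K$-linear combination of edges. For an edge $e$ labelled $w$, with ends $y\in H\times\{0\}$ and $y'\in H\times\{1\}$, put
$$\partial e=\lambda(w)[y]-\lambda(w)[y'],$$
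and extend $\partial$ linearly. Let $V$ be the space of vertex chains modulo the image of $\partial$. Then $\Phi$ is the full linear dual of $V$.

For a small algebraically closed $B$, let $V(B)\subseteq V$ be the image of the chains supported on $Y\cap B$. Its annihilator is
$$\Phi(B)=\{\phi\in\Phi:\phi\text{ vanishes on }Y\cap B\}.$$

**Lemma 6.3.** *Let $A,B$ be algebraically closed, and let $h$ be an edge chain with $\partial h$ supported on $A\cup B$. Then every edge occurring in $h$ has both ends in $A\cup B$.*

*Proof.* Let $Z$ be the finite set of ends of edges of $h$ that lie outside $A\cup B$, and let $z\in Z$. The vanishing of $\partial h$ at $z$ is a nontrivial linear relation among distinct vectors $\lambda(w)$. So $z$ lies on at least eight edges of $h$.

By Lemma 6.2, a vertex is algebraic over any three of its neighbours. Hence $z$ has at most two neighbours in $A$ and at most two in $B$. It therefore has at least four neighbours in $Z$.

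Thus $Z$ spans at least $2|Z|$ edges. By Lemma 6.2, $Z$ is empty. ∎

**Lemma 6.4.** *Let $A,B,B'$ be algebraically closed sets whose pairwise intersections all equal $E$. Then*
$$V(A)\cap V(B)\cap V(B')=V(E),$$
*and hence $\Phi(A)+\Phi(B)+\Phi(B')=\Phi(E)$.*

*Proof.* Let $v$ be represented by chains $\alpha,\beta,\beta'$ supported on $A,B,B'$ respectively. Write $\alpha-\beta=\partial h$ and $\alpha-\beta'=\partial h'$. By Lemma 6.3, the edges of $h$, $h'$ and $h-h'$ lie inside $A\cup B$, $A\cup B'$ and $B\cup B'$ respectively.

Let $h_A$ be the part of $h$ on edges with an end in $A\setminus E$. Such an edge cannot occur in $h-h'$, so it occurs in both $h$ and $h'$. Its ends therefore lie in $(A\cup B)\cap(A\cup B')=A$.

Hence $\partial h_A$ is supported on $A$. On $A\setminus E$ it agrees with $\partial h$, and so with $\alpha$. Thus $\alpha-\partial h_A$ represents $v$ and is supported on $E$.

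The last assertion follows because the annihilator of a finite intersection of subspaces is the sum of their annihilators. ∎

**Lemma 6.5.** *For algebraically closed $B$ and $x\in\mathbb M$, we have $x\in\ell(B)$ if and only if $\Phi(B)$ fixes $x$.*

*Proof.* Suppose $\Phi(B)$ fixes $x$. Choose a set $S_B$ containing one point of $S$ over each vertex in $B$. Then $S_B\subseteq\ell(B)$ and $\mathrm{Aut}(M/KS_B)=\Phi(B)$. By stable embeddedness of $K$ and saturation, $x\in\mathrm{dcl}(KS_B)\subseteq\ell(B)$.

Conversely, let $x\in\ell(B)$. There is a small elementary submodel $F\prec\mathbb M$ containing $B$ with $F\downarrow_Bx$ and $x\in\mathrm{acl}(FK)$. The group $\Phi(F)$ fixes $FK$ pointwise, so the orbit of $x$ under it is finite. Being divisible, $\Phi(F)$ fixes $x$.

The same holds for any conjugate of $F$ over $Bx$. Choose three such conjugates, independent over $Bx$. They are independent over $B$, so their pairwise intersections equal $B$. By Lemma 6.4, $\Phi(B)$ fixes $x$. ∎

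### 6.3. Verification of the two properties

**Proof of C(i).** Let $x$ be a tuple from $\ell(B)$. Put $A=\mathrm{acl}(x)$ and $E=A\cap B$. Choose $B'\equiv_AB$ with $B'\downarrow_AB$. The pairwise intersections of $A,B,B'$ all equal $E$, and $x$ lies in $\ell(A)\cap\ell(B)\cap\ell(B')$.

By Lemma 6.5, $x$ is fixed by $\Phi(A)$, $\Phi(B)$ and $\Phi(B')$. By Lemma 6.4 it is fixed by $\Phi(E)$. Hence $x$ lies in $\ell(E)$.

All $B$-conjugates of $x$ then lie in $\ell(E)$. By (F2), $\mathrm{Cb}(x/B)\subseteq\ell(E)\subseteq\ell(x)$. ∎

**Proof of C(ii).** Take $g\in H$ of maximal rank and $w\in K$ generic over $g$. Put
$$y=(g,0),\qquad y'=(\gamma(w)g,1),\qquad A=\mathrm{acl}(y),\qquad B=\mathrm{acl}(y').$$
The pair $(y,y')$ has rank $U(H)+1$, so $y\notin B$.

Let $x$ be the imaginary consisting of $w$ and an orbit of the hyperplane $\lambda(w)^\perp\subseteq K^7$ on the fibre over $y$. These orbits form a $K$-torsor, on which $\phi\in\Phi$ acts as translation by
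$$\lambda(w)\cdot\phi(y)=\lambda(w)\cdot\phi(y').$$
By Lemma 6.5, $x\in\ell(A)\cap\ell(B)$.

Let $q$ be the nonforking extension of $\mathrm{tp}(x/A)$ to $Ax$. It is almost internal to the generic type of $K$, and $x$ is a diagonal section. Its domain $Ax$ lies in $\ell(B)$, since $y\in\mathrm{dcl}(K)$. We show that a realisation $x^*$ of $q$ does not lie in $\ell(B)$.

Let $w^*$ be the first coordinate of $x^*$; it is generic over $yw$. Let $e^*$ be the edge at $y$ labelled $w^*$, let $y^*$ be its other end, and put $B^*=\mathrm{acl}(y^*)$. Then
$$y^*\notin A\cup B,\qquad y\notin B^*\cup B.$$
The first holds because $w^*\in\mathrm{dcl}(yy^*)$ and $A\cup B\subseteq\mathrm{acl}(yw)$. The second holds because $(y,y^*)\equiv(y,y')$ and $y\notin B$.

Suppose $x^*\in\ell(B)$. By Lemma 6.5, $\Phi(B)$ annihilates the class of $\lambda(w^*)[y]$, so this class lies in $V(B)$. Write
$$\lambda(w^*)[y]-\beta=\partial h,$$
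with $\beta$ supported on $B$. Then also
$$\lambda(w^*)[y^*]-\beta=\partial(h-e^*).$$
By Lemma 6.3 for $A,B$, the edge $e^*$ does not occur in $h$. By Lemma 6.3 for $B^*,B$, it does not occur in $h-e^*$. This is a contradiction, so $q$ is not Moishezon.

Finally, $x^*\notin\ell(B)$ implies $x^*\notin\mathrm{acl}(Aw^*)$. Since $x^*$ lies in a $K$-torsor defined over $Aw^*$, we get
$$U(q)=U(w^*/A)+U(x^*/Aw^*)=2.\qquad∎$$
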